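\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\title[Positivity of Kirchhoff--Love ground states]{A short proof of positivity for the ground states of a semilinear Kirchhoff--Love functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Romani's theorem on the existence and positivity of ground states for a hinged plate with a power nonlinearity, on a bounded convex planar domain of class $C^{1,1}$. Sublinear and superlinear powers are treated together. The delicate range, in which the Poisson ratio exceeds $1$, is settled by an energy comparison with the Navier problem and the Cauchy--Schwarz inequality. Only textbook facts on Sobolev spaces and on the Laplacian are quoted. The convergence of ground states with respect to the Poisson ratio follows from the same tools.
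\end{abstract}

\maketitle

\section{Introduction}

Consider a thin plate of shape $\Omega\subset\R^2$, hinged along its edge, under a load proportional to a power of its deflection $u$. In the Kirchhoff--Love model, its equilibria are the critical points in $H:=H^2(\Omega)\cap H^1_0(\Omega)$ of
\[
J_\sigma(u)=\int_\Omega\frac{(\Delta u)^2}{2}-(1-\sigma)\int_\Omega\det(\nabla^2u)-\int_\Omega\frac{g(x)|u|^{p+1}}{p+1},
\]
where $\sigma$ is the Poisson ratio, here allowed to be any real number. They are the weak solutions of the Steklov problem
\[
\begin{cases}
\Delta^2u=g(x)|u|^{p-1}u&\text{in }\Omega,\\
u=\Delta u-(1-\sigma)\kappa u_n=0&\text{on }\dO,
\end{cases}
\]
with $\kappa$ the curvature of $\dO$ and $u_n$ the outer normal derivative. For $\sigma=1$ this is the Navier problem. The Dirichlet problem is the same equation with $u=u_n=0$ on $\dO$. A \emph{ground state} is a nontrivial critical point whose energy is least among all nontrivial critical points.

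Positivity for the linear Steklov problem was studied by Berchio, Gazzola and Mitidieri \cite{BGM} and by Gazzola and Sweers \cite{GS}, and for the hinged plate by Parini and Stylianou \cite{PS}. The semilinear problem above is the subject of Romani's paper \cite{R}. Our purpose is to give a simpler proof of its main theorem.

\begin{thm}[Existence, Positivity]\label{thm1}
Let $\Omega\subset\R^2$ be bounded, convex and of class $C^{1,1}$. There are numbers $\sigma^*\le-1$ and $\sigma_1>1$, depending only on $\Omega$, such that the following holds for every $p\in(0,1)\cup(1,\infty)$ and every $g\in L^1(\Omega)$ with $g>0$ a.e.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma\le\sigma^*$, the only nonnegative critical point of $J_\sigma$ is $0$.
\item If $\sigma>\sigma^*$, then $J_\sigma$ has a ground state.
\item If $\sigma^*<\sigma<\sigma_1$ and $u$ is a ground state, then one of the ground states $\pm u$ is positive at every point of $\Omega$.
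\end{enumerate}
\end{thm}

We also reprove the companion result of \cite{R}, although our proof of Theorem \ref{thm1} does not need it.

\begin{thm}[Convergence]\label{thm2}
With $\Omega$, $p$, $g$ as above, let $\sigma_k>\sigma^*$ and let $u_k$ be a ground state of $J_{\sigma_k}$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma_k\to\sigma^*$, then $\|u_k\|_{H^2}\to0$ for $p>1$, and $\|u_k\|_\infty\to\infty$ for $p<1$.
\item If $\sigma_k\to1$, a subsequence converges to a ground state of the Navier problem, in $W^{2,q}(\Omega)$ for all $q\in(2,\infty)$.
\item If $\sigma_k\to\infty$, a subsequence converges in $H^2(\Omega)$ to a ground state of the restriction of $J_1$ to $H_\infty:=\{u\in H:\kappa u_n=0\text{ a.e. on }\dO\}$. If $\kappa>0$ a.e., this is a ground state of the Dirichlet problem.
\end{enumerate}
\end{thm}

The condition $\kappa>0$ a.e. is absent from \cite[Theorem 1.2]{R}, but is assumed in its proof. It cannot simply be dropped: see Remark \ref{flat}.

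In \cite{R}, existence is obtained by direct minimization for $p<1$, and by the Nehari manifold and a deformation lemma for $p>1$. The main difficulty is positivity for $\sigma>1$, for which two proofs are given. The first passes to the limit $\sigma\to1$ in $C^1(\Ob)$, by means of fourth-order Agmon--Douglis--Nirenberg estimates in negative norms and fractional interpolation. The second combines Moreau's dual cone decomposition with the linear theorem of \cite{GS}, which rests on pointwise bounds for Green and Poisson kernels. Both proofs, like that of the $W^{2,q}$ convergence, assume $\dO\in C^2$.

None of these tools is used below, and $C^{1,1}$ regularity suffices throughout. The point is that for $\sigma>1$ the boundary term $\int_\dO\kappa u_n^2$ acts as a penalty. It is therefore no larger for the solution of the linear Steklov problem than for the Navier solution with the same load. By the Cauchy--Schwarz inequality, linear positivity then reduces to two integral estimates for the Laplacian. H\"older's inequality carries it over to ground states.

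Several other ingredients are known, and we include their proofs. The comparison with a superharmonic majorant is used in \cite{BGM,GS,R}. The Rayleigh quotient appears in \cite{BGW} and \cite[Section 5]{R}, and the nonexistence argument is that of \cite[Section 5]{R}. Treating $\sigma>1$ as a perturbation of the Navier problem is the strategy of \cite{GS}. The mean value argument in Lemma \ref{navier} comes from Brezis and Cabr\'e \cite[Lemma 3.2]{BC}, and regularity and duality replace kernel bounds in a similar way in the abstract work of Arora and Gl\"uck \cite{AG}. Replacing a load by its absolute value is a familiar device of the dual variational method; compare \cite{AN}.

Section \ref{prelim} rewrites $J_\sigma$ and identifies $\sigma^*$. Parts (i) and (ii) of Theorem \ref{thm1} are proved in Section \ref{existence}, and part (iii) in Section \ref{positivity}. Section \ref{convergence} contains the proof of Theorem \ref{thm2}, and Section \ref{open} comments on a question left open in \cite{R}.

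\section{Notation and preliminary results}\label{prelim}

Until Section \ref{open}, $\Omega$, $p$ and $g$ are as in Theorem \ref{thm1}. The outer normal $n$ is then Lipschitz, $0\le\kappa\in L^\infty(\dO)$ and $\int_\dO\kappa=2\pi$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|u\|_g:=(\int_\Omega g|u|^{p+1})^{1/(p+1)}$. We use the following classical facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{Embeddings and traces} \cite[Chapter 2]{N}. For $q>1$ the embedding $W^{2,q}(\Omega)\subset C(\Ob)$ is compact, and $W^{2,4}(\Omega)\subset C^1(\Ob)$ continuously. The trace is bounded from $W^{1,4/3}(\Omega)$ to $L^2(\dO)$. For $1<q<\infty$, it is bounded from $W^{1,q}(\Omega)$ to $L^q(\dO)$ and compact from $H^1(\Omega)$ to $L^q(\dO)$.

\item\label{B} \emph{The Poisson problem} \cite[Theorem 9.15, Lemma 9.17]{GT}. For $1<q<\infty$ and $f\in L^q(\Omega)$, there is a unique $Gf\in W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$ with $-\Delta Gf=f$, and $\|Gf\|_{W^{2,q}}\le C(\Omega,q)\|f\|_q$. In particular $\|\Delta u\|_2$ is an equivalent norm on $H$, which we adopt, and $G$ is symmetric on $L^2(\Omega)$.

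\item\label{C} \emph{The maximum principle} \cite[Chapters 2 and 8]{GT}. If $0\le f\in L^2(\Omega)$, then $Gf\ge0$, and $Gf(x)$ is at least the mean of $Gf$ over any disc in $\Omega$ centred at $x$. Hence $Gf>0$ in $\Omega$ unless $f=0$.
\end{enumerate}

Every $u\in H$ satisfies $\nabla u=u_nn$ a.e. on $\dO$. If moreover $u\ge0$, then $u_n\le0$ a.e., because in a boundary chart $u$ is $C^1$ up to $\dO$ along almost every transversal coordinate line.

Fix a disc $D$ such that the concentric disc of triple radius lies in $\Omega$, and set $\psi:=G\chi_D$. This function belongs to $C^1(\Ob)$, is positive in $\Omega$ and is harmonic near $\dO$. As $\Omega$ satisfies the interior sphere condition, Hopf's lemma \cite[Lemma 3.4]{GT} gives $\psi_n<0$ on $\dO$. By compactness,
\begin{equation}\label{hopf}
\dist(x,\dO)\le C\psi(x)\qquad\text{for all }x\in\Omega.
\end{equation}

\subsection{The boundary identity}
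For $u,v\in H$ put
\[
B(u,v):=\int_\dO\kappa u_nv_n,\qquad Q_\sigma(u,v):=\int_\Omega\Delta u\,\Delta v+(\sigma-1)B(u,v),
\]
and abbreviate $B(u):=B(u,u)$, $Q_\sigma(u):=Q_\sigma(u,u)$. By \ref{A}, both $B(u)$ and $\|u\|_g$ are continuous along weakly convergent sequences in $H$.

The next identity is proved in \cite{PS} for $C^{2,1}$ domains and in \cite[Section 4]{R} for $C^{1,1}$ domains. Approximating the field $\nabla u$, rather than $u$ itself, shortens the proof.

\begin{lem}\label{identity}
For all $u\in H$ one has $2\int_\Omega\det(\nabla^2u)=B(u)$. Consequently
\[
J_\sigma(u)=\tfrac12Q_\sigma(u)-\tfrac1{p+1}\|u\|_g^{p+1}.
\]
\end{lem}

\begin{proof}
Write $V\wedge W=V_1W_2-V_2W_1$, and let a prime denote the arc length derivative along the positively oriented boundary, so that $n\wedge n'=\kappa$. For smooth vector fields $V$, Green's formula reads
\begin{equation}\label{green}
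2\int_\Omega\det\nabla V=\int_\dO V\wedge V'.
\end{equation}
It extends to Lipschitz fields: their mollifications converge uniformly and in $H^1(\Omega)$, and the arc length derivatives, being bounded, converge weakly in $L^2(\dO)$.

Extend $n$ to a Lipschitz field $N$ on $\R^2$. Then $a:=\nabla u\cdot N\in H^1(\Omega)$ has trace $u_n$, so $W:=\nabla u-aN\in H^1_0(\Omega;\R^2)$. Choose $a_j\in C^\infty(\Ob)$ and $W_j\in C_c^\infty(\Omega;\R^2)$ converging in $H^1$ to $a$ and $W$. The Lipschitz fields $V_j:=a_jN+W_j$ converge to $\nabla u$ in $H^1$, and $V_j\wedge V_j'=\kappa a_j^2$ on $\dO$. Apply \eqref{green} to $V_j$ and let $j\to\infty$.
\end{proof}

\subsection{The threshold $\sigma^*$}
For $u\in H\setminus\{0\}$ let $\tilde u:=G|\Delta u|$. By \ref{C}, $\tilde u\pm u=G(|\Delta u|\mp\Delta u)\ge0$, and so $-\tilde u_n\ge|u_n|$. Thus
\begin{equation}\label{tilde}
\tilde u>0\text{ in }\Omega,\qquad\tilde u\ge|u|,\qquad\|\Delta\tilde u\|_2=\|\Delta u\|_2,\qquad B(\tilde u)\ge B(u).
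\end{equation}
Define
\[
\mu:=\max\{B(u):u\in H,\ \|\Delta u\|_2\le1\},\qquad\sigma^*:=1-1/\mu.
\]
The maximum is attained by weak continuity, and it is positive since $B(\psi)>0$. Lemma \ref{identity} and the inequality $4\det(\nabla^2u)\le(\Delta u)^2$ give $\mu\le\frac12$, that is, $\sigma^*\le-1$. From $0\le B(u)\le\mu\|\Delta u\|_2^2$ we get
\begin{equation}\label{coercive}
Q_\sigma(u)\ge\min\{1,\mu(\sigma-\sigma^*)\}\,\|\Delta u\|_2^2.
\end{equation}
Hence $Q_\sigma$ is an equivalent scalar product on $H$ for $\sigma>\sigma^*$.

By \eqref{tilde}, $\mu$ is attained at some $\Phi$ which is positive in $\Omega$. The nonnegative form $Q_{\sigma^*}$ vanishes at $\Phi$, so $Q_{\sigma^*}(\cdot,\Phi)=0$. In other words,
\begin{equation}\label{eigen}
Q_\sigma(u,\Phi)=(\sigma-\sigma^*)B(u,\Phi)\qquad\text{for all }u\in H,\ \sigma\in\R.
\end{equation}

\section{Existence of ground states}\label{existence}

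Since $H\subset C(\Ob)$ and $g\in L^1(\Omega)$, the functional $J_\sigma$ is of class $C^1$. Its critical points are the solutions of
\begin{equation}\label{EL}
Q_\sigma(u,\varphi)=\int_\Omega g|u|^{p-1}u\,\varphi\qquad\text{for all }\varphi\in H.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
If $u\ge0$ is a nontrivial critical point, then \eqref{eigen} and \eqref{EL} give
\[
(\sigma-\sigma^*)B(u,\Phi)=\int_\Omega gu^p\Phi>0.
\]
As $u_n\le0$ and $\Phi_n\le0$, we have $B(u,\Phi)\ge0$. Hence $\sigma>\sigma^*$.
\end{proof}

Part (ii) is contained in the next statement, where $R_\sigma(u):=Q_\sigma(u)/\|u\|_g^2$.

\begin{prop}\label{ground}
For $\sigma>\sigma^*$, the quotient $R_\sigma$ has a minimum $m>0$ on $H\setminus\{0\}$. The ground states of $J_\sigma$ are exactly the minimizers normalized by $\|u\|_g^{p-1}=m$.
\end{prop}

\begin{proof}
The set $\{\|v\|_g=1\}$ is sequentially weakly closed. By \eqref{coercive}, $Q_\sigma$ attains a minimum $m>0$ on it. Every minimizer $u$ of $R_\sigma$ satisfies
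\[
Q_\sigma(u,\varphi)=m\|u\|_g^{1-p}\int_\Omega g|u|^{p-1}u\,\varphi\qquad\text{for all }\varphi\in H,
\]
which is \eqref{EL} once $u$ is normalized as stated. On the other hand, every nontrivial critical point satisfies $Q_\sigma(u)=\|u\|_g^{p+1}$, and therefore
\[
R_\sigma(u)=\|u\|_g^{p-1},\qquad J_\sigma(u)=\frac{p-1}{2(p+1)}\,R_\sigma(u)^{\frac{p+1}{p-1}}.
\]
The last expression is strictly increasing in $R_\sigma(u)$, both for $p>1$ and for $p<1$. So the energy is least precisely when $R_\sigma(u)=m$.
\end{proof}

\section{Positivity of ground states}\label{positivity}

For $\sigma>\sigma^*$ and $f\in L^1(\Omega)$, the Riesz theorem provides a unique $S_\sigma f\in H$ with
\[
Q_\sigma(S_\sigma f,\varphi)=\int_\Omega f\varphi\qquad\text{for all }\varphi\in H.
\]
It is the unique minimizer of $E_\sigma(\varphi):=Q_\sigma(\varphi)-2\int_\Omega f\varphi$. The operator $S_\sigma:L^1(\Omega)\to H$ is linear and bounded, and $S_1=G^2$ on $L^2(\Omega)$ by the symmetry of $G$.

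\subsection{Two estimates for the Navier problem}

\begin{lem}\label{navier}
There are $c,M>0$, depending only on $\Omega$, such that for all nonnegative $f,h\in L^2(\Omega)$
\[
\int_\Omega f\,G^2h\ge c\int_\Omega f\psi\int_\Omega h\psi,\qquad B(G^2f)\le M\Big(\int_\Omega f\psi\Big)^2.
\]
\end{lem}

\begin{proof}
For $x\in D$, the disc centred at $x$ with twice the radius of $D$ contains $D$ and lies in $\Omega$. By \ref{C}, $Gf(x)\ge c\int_DGf$ with $c:=1/(4|D|)$. Since $G$ is symmetric,
\[
\int_\Omega f\,G^2h=\int_\Omega Gf\,Gh\ge c\int_DGf\int_DGh=c\int_\Omega f\psi\int_\Omega h\psi.
\]

For $\varphi\in L^4(\Omega)$, the function $G\varphi$ vanishes on $\dO$, and $\|\nabla G\varphi\|_\infty\le C\|\varphi\|_4$ by \ref{A} and \ref{B}. So $|G\varphi|\le C\|\varphi\|_4\,\psi$ by \eqref{hopf}, and
\[
\Big|\int_\Omega\varphi\,Gf\Big|=\Big|\int_\Omega f\,G\varphi\Big|\le C\|\varphi\|_4\int_\Omega f\psi.
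\]
By duality, $\|Gf\|_{4/3}\le C\int_\Omega f\psi$. The second estimate follows because, again by \ref{A} and \ref{B},
\[
B(G^2f)^{1/2}\le C\|G^2f\|_{W^{2,4/3}}\le C\|Gf\|_{4/3}.\qedhere
\]
\end{proof}

\subsection{The linear problem}
Set $\sigma_1:=1+c/M$.

\begin{prop}\label{linear}
Let $\sigma^*<\sigma<\sigma_1$ and $0\le f\in L^1(\Omega)$, $f\ne0$. Then $S_\sigma f>0$ everywhere in $\Omega$.
\end{prop}

\begin{proof}
Let $u:=S_\sigma f$, which is not zero. If $\sigma\le1$, then $E_\sigma(\tilde u)\le E_\sigma(u)$ by \eqref{tilde}. Since the minimizer is unique, $u=\tilde u>0$.

Let $\sigma>1$, and suppose first that $f\in L^2(\Omega)$. The function $v:=G^2f$ minimizes $E_1$, while $u$ minimizes $E_\sigma=E_1+(\sigma-1)B$. Adding $E_1(v)\le E_1(u)$ to $E_\sigma(u)\le E_\sigma(v)$, we obtain
\begin{equation}\label{penalty}
B(u)\le B(v).
\end{equation}
Take $0\le h\in L^2(\Omega)$ and $z:=G^2h$. The equations for $z$ and for $u$ give
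\begin{equation}\label{recip}
\int_\Omega hu=Q_1(u,z)=\int_\Omega fz-(\sigma-1)B(u,z).
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{penalty}, $B(u,z)\le B(v)^{1/2}B(z)^{1/2}$. Lemma \ref{navier} now yields
\[
\int_\Omega hu\ge\big(c-(\sigma-1)M\big)\int_\Omega f\psi\int_\Omega h\psi.
\]
Since $h\ge0$ is arbitrary and $u$, $\psi$ are continuous,
\begin{equation}\label{lower}
S_\sigma f\ge M(\sigma_1-\sigma)\Big(\int_\Omega f\psi\Big)\psi\qquad\text{in }\Omega.
\end{equation}
This extends to $0\le f\in L^1(\Omega)$ by applying it to $\min\{f,j\}$ and letting $j\to\infty$. Its right-hand side is positive in $\Omega$.
\end{proof}

\subsection{The semilinear problem}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Let $u$ be a ground state and $f:=g|u|^{p-1}u$, so that $u=S_\sigma f$. Put $w:=S_\sigma|f|$. By Proposition \ref{linear}, $w>0$ and $w\pm u=S_\sigma(|f|\pm f)\ge0$, so $w\ge|u|$. Proposition \ref{ground} and H\"older's inequality give
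\[
\|u\|_g^{p-1}\|w\|_g^2=m\|w\|_g^2\le Q_\sigma(w)=\int_\Omega g|u|^pw\le\|u\|_g^p\|w\|_g.
\]
Hence $\|w\|_g\le\|u\|_g$. As $g>0$ a.e. and $u$, $w$ are continuous, this forces $|u|=w>0$ throughout $\Omega$. Since $\Omega$ is connected, $u$ has constant sign.
\end{proof}

The proof of Theorem \ref{thm1} is complete. We do not claim that our $\sigma_1$ is optimal. The last argument applies to every $\sigma>\sigma^*$ for which the conclusion of Proposition \ref{linear} holds, so $\sigma_1$ may be replaced by the threshold, possibly infinite, of that linear property.

\section{Convergence of ground states}\label{convergence}

Proposition \ref{ground} holds, with the same proof, for the restriction of $J_\sigma$ to any closed subspace $X\ne\{0\}$ of $H$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $m_k:=\min R_{\sigma_k}$. By Proposition \ref{ground},
\[
u_k=m_k^{1/(p-1)}v_k,\qquad\|v_k\|_g=1,\qquad Q_{\sigma_k}(v_k)=m_k.
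\]

\emph{Part (i).} By \eqref{eigen}, $m_k\le R_{\sigma_k}(\Phi)\to0$. If $p<1$, then $\|u_k\|_g\to\infty$ and so $\|u_k\|_\infty\to\infty$. If $p>1$, it suffices to show that $(v_k)$ is bounded in $H$. Otherwise, along a subsequence, $\|\Delta v_k\|_2\to\infty$ and $z_k:=v_k/\|\Delta v_k\|_2$ converges weakly. The limit is $0$, because $\|z_k\|_g\to0$. Then $B(z_k)\to0$ and $Q_{\sigma_k}(z_k)\to1$, whereas $Q_{\sigma_k}(z_k)=m_k/\|\Delta v_k\|_2^2\to0$.

\emph{Convergence in $H^2(\Omega)$ in (ii) and (iii).} Let $X:=H$ in case (ii), and $X:=H_\infty=\{u\in H:B(u)=0\}$ in case (iii). Let $m_X$ be the minimum of $R_1$ on $X\setminus\{0\}$. Since $R_{\sigma_k}\to R_1$ pointwise on this set, $\limsup m_k\le m_X$. By \eqref{coercive},
\[
\|\Delta v_k\|_2^2\le(1+o(1))\,m_k\le m_X+o(1).
\]
Along a subsequence, therefore, $v_k\rightharpoonup v$ with $\|v\|_g=1$. Moreover $v\in X$, since in case (iii) $B(v_k)\le m_k/(\sigma_k-1)\to0$. Thus
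\[
m_X\le\|\Delta v\|_2^2\le\liminf\|\Delta v_k\|_2^2.
\]
It follows that both $m_k$ and $\|\Delta v_k\|_2^2$ tend to $m_X=\|\Delta v\|_2^2$. Hence $u_k$ converges strongly to $\bar u:=m_X^{1/(p-1)}v$, a ground state of $J_1|_X$. If $\kappa>0$ a.e., then $H_\infty=H^2_0(\Omega)$, which completes (iii).

\emph{Convergence in $W^{2,q}(\Omega)$ in (ii).} Let $q>2$, $q'=q/(q-1)$ and $h\in L^2(\Omega)$. Put $f_k:=g|u_k|^{p-1}u_k$ and $\bar f:=g|\bar u|^{p-1}\bar u$. Uniform convergence gives $f_k\to\bar f$ in $L^1(\Omega)$. Testing \eqref{EL} with $Gh$, we find
\[
-\int_\Omega h\,\Delta\bar u=\int_\Omega\bar f\,Gh,\qquad-\int_\Omega h\,\Delta u_k=\int_\Omega f_k\,Gh+(1-\sigma_k)B(u_k,Gh).
\]
By \ref{A} and \ref{B}, $\|Gh\|_\infty+\|(Gh)_n\|_{L^{q'}(\dO)}\le C\|h\|_{q'}$, and $(u_k)_n$ is bounded in $L^q(\dO)$. By duality, $\Delta\bar u$ and $\Delta u_k$ belong to $L^q(\Omega)$, and
\[
\|\Delta(u_k-\bar u)\|_q\le C\big(\|f_k-\bar f\|_1+|1-\sigma_k|\big)\to0.
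\]
We conclude by \ref{B}.
\end{proof}

\begin{remark}\label{flat}
If $\dO$ contains a segment, the limit in (iii) need not be a Dirichlet ground state. Indeed, $H^2_0(\Omega)$ is then a proper subspace of $H_\infty$. Choose $z\in H_\infty$ orthogonal to it and $x_0\in\Omega$ with $z(x_0)\ne0$. The functional $u\mapsto u(x_0)$ has strictly larger norm on $H_\infty$ than on $H^2_0(\Omega)$. Let $g>0$ have integral $1$ and concentrate at $x_0$. Since the unit ball of $H$ is compact in $C(\Ob)$,
\[
m_X^{-1/2}=\max\{\|u\|_g:u\in X,\ \|\Delta u\|_2\le1\}
\]
tends to the norm of this functional on $X$. So $m_{H_\infty}<m_{H^2_0}$ for suitable $g$. As ground states satisfy $\|u\|_g^{p-1}=m_X$, the two problems then have none in common.
\end{remark}

\section{Open problems}\label{open}

In \cite[Section 8]{R} it is asked whether ground states remain positive if $\Omega$ is not convex, or is less regular. In the first case positivity is expected there for $\sigma$ close to $1$. The argument above confirms this on every bounded $C^{1,1}$ domain in $\R^2$.

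Indeed, Lemma \ref{identity} does not use convexity, and Lemma \ref{navier} holds with $A(u):=\int_\dO|\kappa|u_n^2$ in place of $B(u)$. Choose $\nu$ with $A(u)\le\nu\|\Delta u\|_2^2$ on $H$, and let $\nu|\sigma-1|\le\frac12$. Then $Q_\sigma$ is coercive, and $u=S_\sigma f$, $v=S_1f$ satisfy
\[
A(u-v)\le\nu\|\Delta(u-v)\|_2^2=\nu(1-\sigma)B(u,u-v)\le\tfrac12A(u)^{1/2}A(u-v)^{1/2}.
\]
Thus $A(u)^{1/2}\le2A(v)^{1/2}$, which replaces \eqref{penalty}. Now \eqref{recip} gives \eqref{lower} with $c-2M|\sigma-1|$ in place of $M(\sigma_1-\sigma)$. When this constant is positive, existence and positivity of ground states follow as before.

The question for Lipschitz domains is not settled here: both the boundedness of $\kappa$ and Hopf's lemma enter the proof of Lemma \ref{navier}.

\end{document}
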